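\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Training the Fully Quantum Classifier beyond the Quadratic Speed-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fully quantum classifier of Roga, Chevalier and Takeoka fits $n$ binary parameters to $k$ training points with $\mathcal O(n2^{n/2+k})$ circuit calls, at best a quadratic speed-up over brute force. We show that with quantum random access memory the exponent can be taken below $n/2$. Up to a polynomial factor, the exact optimum of the same objective is found in time $2^{n/2-n/(8k+2)}$ for every $k$, and for fixed $k$ the exponent is lowered further. The training accuracy is maximized to within $\epsilon$ in time $2^{n/2-\Omega(n\epsilon/\log(1/\epsilon))}$, with an exponent independent of $k$. All bounds hold in the worst case.
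\end{abstract}

\maketitle

\section{Background and motivation}

Fitting the parameters of a classifier usually costs far more than using it. This is also true of quantum classifiers such as the data re-uploading circuits of P\'erez-Salinas et al.\ \cite{reupload}, in which a small register passes alternately through gates that depend on the data and gates that are trained. Local optimizers need not reach the best parameters, so it is natural to ask how quickly a quantum computer can find a global optimum.

The usual answer is a quadratic speed-up based on amplitude amplification \cite{DH,BHMT}. This approach has been applied to binary neural networks \cite{Liao1} and to quantum neural networks \cite{Liao2}. Roga, Chevalier and Takeoka \cite{RCT} applied it to a re-uploading classifier with $n$ binary parameters and $k$ training points. They estimate the cost as $\mathcal O(n2^{n/2+k})$ circuit calls, which improves on brute force when $2k<n$. Coherent training by Hamiltonian evolution has been studied since \cite{Acedo}, but we know of no worst-case exponent below $n/2$ for this classifier.

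Larger gains are possible when the objective has structure. Dalzell et al.\ \cite{Dalzell} beat Grover search for several families of local cost functions, and subexponential classical algorithms have recently been announced for bounded-width satisfiability and sparse constraint problems (see \cite{Gaspers}). Neither applies directly here. The objective of \cite{RCT} is not local, and a direct Boolean encoding of its exact value has size at least quadratic in $n$, whereas the new algorithms need an encoding of nearly linear size. In this paper we use a different property: each training point is processed, gate by gate, in a space of small dimension.

\section{Introduction}

The bound to beat is stronger than the one stated in \cite{RCT}. As observed there, the objective can be computed classically in polynomial time. Run reversibly, this computation supplies the oracle for the D\"urr--H{\o}yer algorithm \cite{DH}, which then trains the classifier in time $\mathcal O^*(2^{n/2})$ for every $k$. Throughout, $\mathcal O^*$ hides a polynomial in the input length whose degree does not depend on $k$.

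We go below $2^{n/2}$ in three ways.
\begin{center}
\begin{tabular}{llll}
\hline
 & Task & Training points\quad{} & Exponent divided by $n$\\
\hline
Ref.~\cite{RCT} & maximum likelihood & any $k$ & $1/2+k/n$\\
Ref.~\cite{DH} & maximum likelihood & any $k$ & $1/2$\\
Theorem 1\quad{} & maximum likelihood & any $k$ & $1/2-1/(8k+2)$\\
Theorem 2 & maximum likelihood & fixed $k$ & $1/2-(3k+1)/(16k^2+14k+2)+\eta$\\
Theorem 3 & accuracy within $\epsilon$ of the best\quad{} & any $k$ & $1/2-\Omega(\epsilon/\log(1/\epsilon))$\\
\hline
\end{tabular}
\end{center}
Here $\eta>0$ is arbitrarily small. In each case we cut the circuit, store the states produced by its first part in a decision tree, and search over the remaining parameters. This requires exponentially large memory that can be addressed in superposition (QRAM), which \cite{RCT} does not use.

Cutting a search in two goes back to Horowitz and Sahni \cite{HS}. The closest quantum precedents combine search with geometric data structures for closest pairs \cite{ACLWZ} and for Hopcroft's problem \cite{ABV}. The closest data structure is that of Agarwal, Aronov, Ezra and Zahl \cite{AAEZ}. For $M$ semialgebraic sets in a constant dimension $D$, it answers point-enclosure queries in logarithmic time after $\mathcal O(M^{D+\eta})$ preprocessing. Inserted in our scheme, it would give the exponent of Theorem 1, plus $\eta$, for fixed $k$.

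Our results go past this combination. Theorem 1 rests on a new tree for sums of logarithms whose query time is polynomial in the dimension, so that $k$ may grow with $n$. Theorem 2 has a strictly smaller exponent. Theorem 3 removes $k$ from the exponent and needs no margin assumption.

\section{Objective function and circuit description}

The elementary classifier of \cite{RCT} is a sequence of $SO(3)$ gates. As usual in data re-uploading, we take each parameter to control one gate of the sequence. Absorbing the data gates into the trainable ones, we write the amplitude for training point $i$ and the objective function as
\begin{equation}
a_i(\varphi)=e_i\cdot G_{in}(\varphi_n)\cdots G_{i1}(\varphi_1)e_0,
\qquad
P(\varphi)=\prod_{i=1}^k a_i(\varphi)^2,
\qquad \varphi\in\{0,1\}^n .
\label{P}
\end{equation}
The coordinate vectors $e_0$ and $e_i$ represent the input state and the output $|y_i0\rangle$, where $y_i$ is the class of the point.

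The matrices $G_{ij}(0),G_{ij}(1)\in SO(3)$ are arbitrary and are given classically, with rational entries. Real angles can be handled by rounding: replacing each gate by a rational rotation within distance $2^{-t}$ changes $P$ by at most $2nk2^{-t}$, at a cost polynomial in $t$. Time counts bit operations, quantum gates and memory accesses, including all preprocessing.

Let $q$ be the product of all denominators in the input and let $Q=q^{2k}$. Then $QP(\varphi)$ is an integer. Fix $K\in\{1,\dots,Q\}$ and call $\varphi$ a \emph{solution} if $P(\varphi)\ge K/Q$. By binary search on $K$, with repetitions to reduce the error, it is enough to find a solution whenever one exists.

To avoid logarithms of zero we put
\begin{equation}
\zeta=\frac1{8kQ},\qquad \theta=\frac{K-1/2}{Q},\qquad W(\varphi)=\prod_{i=1}^k\big(a_i(\varphi)^2+\zeta\big).
\end{equation}
Since $0\le W-P\le(1+\zeta)^k-1\le1/(4Q)$, we have
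\begin{equation}
W\ge\theta+\frac1{4Q}\ \text{ for solutions},\qquad W\le\theta-\frac1{4Q}\ \text{ otherwise}.
\label{gap}
\end{equation}
Let $B$ be the least integer exceeding $n$, $k$, $\log_2(2/\zeta)$ and a sufficiently large absolute constant. It is polynomial in the input length.

Now split $\varphi=(\alpha,\beta)$ into a prefix of $m$ bits and a suffix. Then $a_i=u_i(\alpha)\cdot v_i(\beta)$, where $u_i(\alpha)$ is $e_0$ propagated forward to the cut and $v_i(\beta)$ is $e_i$ propagated backward to it. A suffix therefore matters only through the point $v(\beta)=(v_1(\beta),\dots,v_k(\beta))$ of $\mathcal V=(S^2)^k$, a manifold of dimension $2k$. For any $v\in\mathcal V$ define
\begin{equation}
w_{i\alpha}(v)=(u_i(\alpha)\cdot v_i)^2+\zeta,\qquad
W_\alpha(v)=\prod_i w_{i\alpha}(v),\qquad
\sigma_\alpha(v)=\frac{\theta}{W_\alpha(v)}-1 .
\end{equation}
If $(\alpha,\beta)$ is not a solution, then by (\ref{gap}) the $k+1$ numbers $w_{1\alpha},\dots,w_{k\alpha},\sigma_\alpha$ evaluated at $v(\beta)$ all lie in $[2^{-B},2^{B^2}]$.

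\section{Maximization algorithm}

We use amplitude amplification \cite{BHMT} in the following form. If a procedure outputs a verified solution with probability at least $p$, then $\mathcal O(p^{-1/2})$ coherent runs find one with constant probability. Our aim is a procedure that tests a suffix against $M$ prefixes in polynomial time.

Put $\gamma=B^{-8}$ and cover $[2^{-B},2^{B^2}]$ by $J=\mathcal O(B^{10})$ bins
\[
\big[\,2^{-B}(1+\gamma)^l,\ 2^{-B}(1+\gamma)^{l+1}\big),\qquad 0\le l<J .
\]
The \emph{signature} of $\alpha$ at $v$ is the list of bins containing $w_{1\alpha}(v),\dots,w_{k\alpha}(v),\sigma_\alpha(v)$. It is defined only when all these numbers lie in bins.

Take any set of $M$ prefixes and order it uniformly at random. Each node of our tree carries a nonempty cell $C\subseteq\mathcal V$, and the root carries $\mathcal V$. A prefix $\alpha$ is \emph{alive} on $C$ if $W_\alpha(v)\ge\theta$ for some $v\in C$. If no prefix is alive, the node is a leaf. Otherwise its \emph{pivot} is the first alive prefix. Its children are the nonempty subsets of $C$ obtained by prescribing the signature of the pivot.

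To test a suffix $\beta$ we start at the root. If the pivot and $\beta$ form a solution, we output it. If not, the signature of the pivot at $v(\beta)$ is defined, and we find the corresponding child by binary search. At a leaf we report that there is no solution. The answer is correct, because every visited cell contains $v(\beta)$, so a prefix that completes $\beta$ to a solution stays alive.

It remains to bound the depth of the tree and the cost of building it. We start from a pigeonhole argument of the kind used by Kane, Lovett and Moran \cite{KLM} for linear decision trees, and in \cite{EHKS} for point location among hyperplanes. Its sequential form resembles the eluder dimension of \cite{RVR}.

\begin{lemma}
Let $F_1,\dots,F_t$ be real functions bounded in absolute value by $\Lambda$ and spanning a space of dimension at most $d$. If $2^t>(1+8t\Lambda)^d$, then for some $j$ we have $|F_j|\le\frac14+\sum_{l<j}|F_l|$ everywhere.
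\end{lemma}

\begin{proof}
The $2^t$ subset sums lie in the ball of radius $t\Lambda$ in the supremum norm. By comparing volumes, the balls of radius $1/8$ around them cannot all be disjoint. So two different subsets have sums within $1/4$ of each other. Take for $j$ the largest index in their symmetric difference.
\end{proof}

The lemma is too weak for the products $W_\alpha$, which may span a space of dimension exponential in $k$. Their logarithms, however, are sums of $k$ functions of three variables each. We show that for all but a few pivots these logarithms are very close to a space of polynomial dimension.

\begin{lemma}
For every ordering, the tree has depth less than $2B^7$.
\end{lemma}

\begin{proof}
Consider a path $\mathcal V=C_0\supseteq\dots\supseteq C_t$ with pivots $\alpha_1,\dots,\alpha_t$. Thus $\alpha_j$ is alive on $C_{j-1}$ and has a fixed signature on $C_j$. Choose $v^\circ\in C_t$ and put
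\[
g_{ij}(v)=\frac{w_{i\alpha_j}(v)}{w_{i\alpha_j}(v^\circ)}-1 .
\]
This is a polynomial of degree two in $v_i$, with $|g_{ij}|\le2^B$ on $\mathcal V$ and $|g_{ij}|\le\gamma$ on $C_j$.

Call $j$ \emph{wild for $i$} if $|g_{ij}|>1/2$ somewhere on $C_{j-1}$. Suppose that $B^2$ indices are wild for the same $i$. Apply Lemma 1 to their functions $g_{ij}$, with $d=10$ and $\Lambda=2^B$. For one of them it gives $|g_{ij}|\le\frac14+B^2\gamma<\frac12$ on $C_{j-1}$, a contradiction. So fewer than $kB^2\le B^3$ indices are wild for some $i$. Call the others \emph{tame}.

Let $\Delta_j=\ln(\theta/W_{\alpha_j})=\ln(1+\sigma_{\alpha_j})$, so that $\Delta_j(v^\circ)\ge2^{-B-1}$. Define
\begin{equation}
f_j(v)=\frac{\Delta_j(v)}{\Delta_j(v^\circ)}-1=-\frac1{\Delta_j(v^\circ)}\sum_{i=1}^k\ln\big(1+g_{ij}(v)\big).
\label{f}
\end{equation}
On $C_j$ the values of $\sigma_{\alpha_j}$ agree to within a factor $1+\gamma$. Since $\ln(1+(1+\gamma)x)\le(1+\gamma)\ln(1+x)$ for $x\ge0$, we get $|f_j|\le\gamma$ on $C_j$. On the other hand, $f_j\le-1$ somewhere on $C_{j-1}$, because $\alpha_j$ is alive there.

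For tame $j$, obtain $F_j$ from (\ref{f}) by replacing each $\ln(1+g)$ with its Taylor polynomial of degree $3B$. All $|g_{ij}|\le1/2$ on $C_{j-1}$, so
\[
|F_j-f_j|\le k\,2^{B+1}2^{-3B}\le\gamma\qquad\text{on }C_{j-1}.
\]
In particular $|F_j|\le2\gamma$ on $C_j$. Each $F_j$ is a sum over $i$ of polynomials of degree at most $6B$ in $v_i$. These functions therefore lie in a space of dimension at most $k(6B+1)^3=\mathcal O(B^4)$. On all of $\mathcal V$ they are bounded by $3kB\,2^{B+1}2^{3B^2}\le2^{4B^2}$.

Suppose that there are $B^7$ tame indices. The hypothesis of Lemma 1 then holds, since $d\log_2(1+8B^7\Lambda)=\mathcal O(B^6)$. For one tame $j$ we obtain
\[
|f_j|\le\gamma+\tfrac14+2\gamma B^7<1\qquad\text{on }C_{j-1},
\]
a contradiction. Hence $t<B^3+B^7$.
\end{proof}

A suffix is thus tested in time $B^{\mathcal O(1)}$. For the construction we need two facts from real algebraic geometry about $N$ polynomials of degree at most $d$ in $D$ variables.
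\begin{itemize}
\item If $N\ge D\ge2$, they have at most $(50dN/D)^D$ sign patterns \cite{PR}.
\item If their coefficients have $L$ bits, one can decide whether a system of sign conditions on them is feasible in $(Nd)^{\mathcal O(D)}L^{\mathcal O(1)}$ bit operations \cite{Renegar}.
\end{itemize}
The random ordering is used in the manner of Clarkson and Shor \cite{CS}.

\begin{lemma}
There is an absolute constant $c$ such that, with probability at least $0.99$, the tree is built in time $(B^cM)^{2k}$.
\end{lemma}

\begin{proof}
By Lemma 2, each cell is defined by $B^{\mathcal O(1)}$ conditions of degree at most $2k$ in $3k$ variables, with coefficients of $B^{\mathcal O(1)}$ bits. Deciding whether it is empty, or whether a given prefix is alive on it, costs $B^{\mathcal O(k)}$. To expand a node with $\ell$ alive prefixes, we try all $J^{k+1}$ signatures and test these $\ell$ prefixes on each child. This costs $\ell B^{\mathcal O(k)}$.

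At most $(1+MJ^{k+1})^{2B^7}\le e^{B^9}$ cells can be defined by prescribing fewer than $2B^7$ signatures. The set of prefixes alive on such a cell does not depend on the ordering. If this set has $\ell\ge1$ elements, it misses the first $\lceil2B^9M/\ell\rceil$ positions with probability at most $e^{-2B^9}$. With probability at least $0.99$ this happens for no cell, which we now assume.

Consider the nodes with between $\ell$ and $2\ell$ alive prefixes. Their ancestors have at least $\ell$ alive prefixes, so all pivots above them come from the same first $\lceil2B^9M/\ell\rceil$ positions. Their cells are therefore determined by the signs of one family of $N=B^{\mathcal O(1)}M/\ell$ polynomials. These are $w_{i\alpha}-b$ and $\theta-(1+b)W_\alpha$, where $\alpha$ is in one of those positions and $b$ is an endpoint of a bin.

The polynomials are even in each $v_i$, so every sign pattern on $\mathcal V$ occurs in the stereographic chart
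\begin{equation}
v_i=\frac{(2z_i,\ 1-|z_i|^2)}{1+|z_i|^2},\qquad z_i\in\mathbb R^2 .
\label{chart}
\end{equation}
After clearing positive denominators they have degree at most $4k$ in $2k$ variables, and hence at most $(100N)^{2k}$ sign patterns. Cells at the same depth are disjoint and nonempty, so there are at most $2B^7(100N)^{2k}$ of these nodes. Expanding them costs
\[
B^{\mathcal O(k)}\,\ell\,(M/\ell)^{2k}\le B^{\mathcal O(k)}M^{2k}.
\]
Summing over $\ell=1,2,4,\dots$ up to $M$ proves the lemma.
\end{proof}

\section{Maximization for few training points}

When $k$ is fixed we can do better by grouping similar states at both ends of the circuit. Most pairs of groups can then be discarded at once. The trees for the remaining pairs are built inside the quantum search, as the sorted tables are in the element distinctness algorithm of Buhrman et al.\ \cite{Buhrman}.

Fix $\eta>0$. In this section constants may depend on $k$ and $\eta$. The symbol $\lesssim$ hides a factor $B^{\mathcal O(1)}$ and an absolutely bounded power of $2^{\eta n}$. Put
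\begin{equation}
D=2k,\qquad r=2^{2Dn/(4D^2+7D+2)},\qquad R=r^D,\qquad s=r^{(D+2)/(2D)}\le r .
\label{par}
\end{equation}
Then $2^n=(Rs)\,r^2\,(Rr)$. We split $\varphi=(\alpha,\mu,\beta)$ into three consecutive blocks with $\Theta(Rs)$, $\Theta(r^2)$ and $\Theta(Rr)$ values.

The next lemma is an algorithmic form of semialgebraic regularity (compare \cite{TY}). It uses two known results.
\begin{itemize}
\item For a finite set $S\subset\mathbb R^D$ and a constant $\kappa>1$, there is a nonzero polynomial $f$ of degree $\mathcal O(\kappa^{1/D})$ such that each of the $\mathcal O(\kappa)$ components of $\{f\ne0\}$ contains at most $|S|/\kappa$ points \cite{GK}. It can be found by sampling and linear algebra in expected $\mathcal O(|S|)$ arithmetic operations \cite{AMS}.
\item A hypersurface of bounded degree in $\mathbb R^{2D}$ meets $\mathcal O(d^{2D-1})$ components of $\{F\neq0\}$, where $d=\deg F$ \cite{ST}.
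\end{itemize}
The constants in the degree and component bounds do not depend on $\kappa$ or $d$.

\begin{lemma}
With high probability, in time $\lesssim Rr$, the values of $\alpha$ can be divided into $\lesssim R$ groups $X$ of size $\mathcal O(s)$, and the values of $\beta$ into $\lesssim R$ groups $Y$ of size $\mathcal O(r)$, with the following property. A polynomial-time test flags every triple $(X,\mu,Y)$ that contains a solution, and it flags $\lesssim rR^2+Z$ triples in total, where $Z$ is the number of solutions.
\end{lemma}

\begin{proof}
Changing signs if necessary, represent $u(\alpha)$ and $v(\beta)$ by points $z,z'\in\mathbb R^D$ of the chart (\ref{chart}). For each $\mu$, the sign of $W-\theta$ is that of a nonzero polynomial $H_\mu(z,z')$ of degree at most $8k$.

Shift each coordinate of each point independently, by a random one of $2^{B^2}$ equally spaced values in $[0,2^{-2B}]$. The gradient of $W$ in the chart is bounded, so by (\ref{gap}) no sign changes for large $n$. For any constant $d$, with high probability no $\binom{D+d}{D}$ of the points now lie on a hypersurface of degree $d$. This follows from the Schwartz--Zippel lemma for the interpolation determinant and a union bound over $2^{\mathcal O(n)}$ subsets.

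Partition each of the two point sets recursively with parameter $\kappa$, to depth $h=\lceil\log_\kappa R\rceil$. The children of a node are the components of $\{f\ne0\}$, and the $\mathcal O(1)$ points with $f=0$ stay at the node. A group is the set of points that end at one node, if nonempty. There are $\mathcal O((c_k\kappa)^h)$ groups, of the stated sizes, where $c_k$ depends only on $k$.

Let $X$ and $Y$ be groups and let $l$ be the smaller of their depths. Flag $(X,\mu,Y)$ if, at every depth up to $l$, the polynomial $H_\mu$ vanishes somewhere on the product of the two ancestral components. This is a polynomial-time test, since dimension and degrees are constant. Flag the triple also if the first members of $X$ and $Y$ form a solution with $\mu$, which adds at most $Z$ flags. For an unflagged triple, $H_\mu$ has no zero on a connected set containing $X\times Y$ and is negative at one of its points. Such a triple contains no solution.

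Apply the crossing bound to $F(z,z')=f(z)f'(z')$, the product of the partitioning polynomials of two nodes. It shows that $H_\mu$ vanishes on at most $c_k\kappa^{2-1/D}$ products of their children. A node of depth $l$ has $\mathcal O((c_k\kappa)^{h-l})$ groups in its subtree. For each $\mu$, the number of flags of the first kind is therefore of order at most
\[
\sum_{l=0}^h(c_k\kappa^{2-1/D})^l(c_k\kappa)^{h-l}=\mathcal O\big(h\,c_k^hR^2/r\big).
\]
Choose $\kappa$ so large that $c_k^h=\mathcal O(2^{\eta n})$, and sum over the $\Theta(r^2)$ values of $\mu$.
\end{proof}

The algorithm has three steps.

First, run $\mathcal O(Rr)$ steps of ordinary quantum search. This finds a solution if $Z\ge2^n/(Rr)^2=rs$. We may therefore assume $Z<rs$, so that $\lesssim rR^2$ triples are flagged.

Second, estimate the work for each $X$. There are $N\lesssim r^2R$ pairs $(\mu,Y)$. Let $N_X$ of them be flagged with $X$, and sample $\mathcal O(n\lceil N/(rR)\rceil)\lesssim r$ pairs. By the Chernoff bound, with high probability we obtain for all $X$ powers of two $L_X$ with
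\begin{equation}
\max(N_X,rR)\le L_X=\mathcal O(N_X+rR),\qquad\text{and hence}\qquad\sum_XL_X\lesssim rR^2 .
\label{load}
\end{equation}

Third, for each power of two $L$, run a quantum search over the groups with $L_X=L$. To test $X$, build the tree of the previous section for its $\mathcal O(s)$ prefixes, stopping at the time limit of Lemma 3. Then amplify the following trial.
\begin{enumerate}
\item From the uniform superposition of pairs $(\mu,Y)$, perform $t=\lfloor\frac14\sqrt{N/L}\rfloor\lesssim\sqrt r$ Grover iterations for the flag.
\item Search over $\beta\in Y$, testing each suffix $(\mu,\beta)$ with the tree. This takes $\mathcal O(\sqrt r)$ tests.
\end{enumerate}
After step 1, each flagged pair has probability $\sin^2((2t+1)\vartheta)/N_X$, where $\sin^2\vartheta=N_X/N$. Since $N_X\le L$, we have $(2t+1)\vartheta\le\pi/2$, so this probability is $\Omega((2t+1)^2/N)=\Omega(1/L)$. If $X$ contains the prefix of a solution, a solution is therefore found with constant probability at cost
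\begin{equation}
\lesssim s^D+\sqrt{rL}.
\label{test}
\end{equation}

\section{Maximization for many training points}

The savings above shrink as $k$ grows. For large training sets we turn to the \emph{accuracy} $A(\varphi)$, the fraction of points that are classified correctly. The decision rule of \cite{RCT} compares the probability of $|10\rangle$ with a threshold. We allow, more generally, any choice of the coordinate vectors $e_i$ and any prescribed condition $|a_i|>\tau_i$ or $|a_i|\le\tau_i$ for point $i$ to be correct. Since $qa_i$ is an integer, we may take $\tau_i$ to be a multiple of $1/q$. Let $A^*$ be the maximum accuracy and let $0<\epsilon\le1/2$.

We need the weighted cutting lemma \cite{Matousek}. Given planes in $\mathbb R^3$ with weights summing to one, space can be divided into $\epsilon^{-\mathcal O(1)}$ relatively open, possibly unbounded simplices, each crossed by planes of total weight at most $\epsilon/8$. A plane crosses a simplex if it meets it without containing it. The simplices can be obtained by triangulating the arrangement of a sample of the planes, in time polynomial in the input length and $1/\epsilon$. We combine cuttings with multiplicative reweighting, an idea familiar from range searching \cite{CW}.

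Take prefixes of $m=t+1$ bits, so that $M=2^{t+1}$. Draw training points $i_1,\dots,i_t$ independently and uniformly. We build a tree of depth $t$ in which each node carries a distribution $\pi$ on the prefixes, uniform at the root.

At a node of depth $j-1$, put $i=i_j$. Give each of the two planes $u_i(\alpha)\cdot v_i=\pm\tau_i$ the weight $\pi(\alpha)/2$, and compute a cutting. Each simplex is a child. For that child, let $o(\alpha)=1$ if $\alpha$ classifies point $i$ correctly for some $v_i$ in the simplex, and let $o(\alpha)=0$ otherwise. The distribution of the child is
\begin{equation}
\pi'(\alpha)=\pi(\alpha)\Big(1+o(\alpha)-\sum_{\alpha'}\pi(\alpha')o(\alpha')\Big).
\label{update}
\end{equation}
It is nonnegative, sums to one, and satisfies $\pi'\le2\pi$. Finally, each node stores one prefix sampled from its distribution. A suffix $\beta$ follows the simplices containing $v_{i_1}(\beta),\dots,v_{i_t}(\beta)$ and collects the $t+1$ prefixes on this path.

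\begin{lemma}
Let $(\alpha^*,\beta^*)$ be optimal and let $\lambda=1+\epsilon/4$. With probability at least $\lambda^t/M$, the suffix $\beta^*$ collects a prefix $\alpha$ with $A(\alpha,\beta^*)\ge A^*-\epsilon$.
\end{lemma}

\begin{proof}
Call such prefixes good. Let $\pi_0,\dots,\pi_t$ be the distributions on the path of $\beta^*$, and put $A_j=\sum_\alpha\pi_j(\alpha)A(\alpha,\beta^*)$. Let $T$ be the first $j$ with $A_j\ge A^*-\epsilon/2$, or $T=t$ if there is none.

Condition on the first $j$ steps and suppose that $j<T$. The next training point is uniform, so $\mathbb E\,o(\alpha^*)\ge A^*$. If $o(\alpha)=1$ although $(\alpha,\beta^*)$ misclassifies that point, then one of the planes of $\alpha$ crosses the simplex. Such prefixes have $\pi_j$-mass at most $\epsilon/4$. The sum in (\ref{update}) therefore has expectation at most $A_j+\epsilon/4\le A^*-\epsilon/4$.

It follows that $\pi_{j+1}(\alpha^*)$ has conditional expectation at least $\lambda\pi_j(\alpha^*)$. Thus $\lambda^{-j}\pi_j(\alpha^*)$, stopped at $T$, is a submartingale, and
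\begin{equation}
\mathbb E\big[\lambda^{t-T}\pi_T(\alpha^*)\big]\ge\lambda^t/M .
\label{mart}
\end{equation}

Let $p$ be the $\pi_T$-mass of the good prefixes. If $T=t$, then $p\ge\pi_T(\alpha^*)$. If $T<t$, Markov's inequality for $A^*-A(\alpha,\beta^*)\ge0$ gives $p\ge1/2$, while $\lambda^{t-T}\pi_T(\alpha^*)\le2^t/M=1/2$. In both cases $p\ge\lambda^{t-T}\pi_T(\alpha^*)$. The prefix stored at depth $T$ is good with probability $\mathbb E\,p$, so (\ref{mart}) proves the lemma.
\end{proof}

\section{Complexity analysis and quantum speed-up}

We now balance preprocessing against search. Each algorithm succeeds with probability at least $2/3$ on every input. Theorems 1 and 3 use polynomially many qubits and a classical table that is read in superposition. Theorem 2 needs random access to quantum data, because its trees are written in superposition.

\begin{theorem}
For all $n$ and $k$, a global maximizer of the objective (\ref{P}) can be found in quantum time
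\[
\mathcal O^*\big(2^{\,n/2-n/(8k+2)}\big).
\]
\end{theorem}

\begin{proof}
Let $M=2^m$ be the largest power of two with $B^cM\le2^{n/(4k+1)}$. By Lemma 3, the tree for all prefixes of length $m$ is built in time $2^{2kn/(4k+1)}=2^{n/2-n/(8k+2)}$. By Lemma 2, the search over suffixes costs $B^{\mathcal O(1)}\sqrt{2^n/M}$, which has the same exponent. If no $M\ge1$ qualifies, then $2^{n/(8k+2)}<B^{c/2}$ and ordinary quantum search meets the bound. The binary search on $K$ adds a polynomial factor.
\end{proof}

For inputs of length polynomial in $n$, the gain over D\"urr--H{\o}yer is exponential for fixed $k$ and superpolynomial whenever $k=o(n/\log n)$.

\begin{theorem}
For fixed $k$ and $\eta>0$, a global maximizer of (\ref{P}) can be found in quantum time $B^{\mathcal O(1)}2^{(\omega_k+\eta)n}$, where
\[
\omega_k=\frac{2k(2k+1)}{8k^2+7k+1}=\frac12-\frac{3k+1}{16k^2+14k+2}.
\]
\end{theorem}

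\begin{proof}
The grouping and the first two steps cost $\lesssim Rr$. By (\ref{load}), there are $\lesssim\min(R,rR^2/L)$ groups with $L_X=L$. By (\ref{test}) and (\ref{par}), searching over them costs
\[
\lesssim\sqrt R\,s^D+\sqrt{rR^2/L}\,\sqrt{rL}=2Rr .
\]
There are $\mathcal O(n)$ values of $L$, and $Rr=r^{D+1}=2^{\omega_kn}$. Rescaling $\eta$ completes the proof.
\end{proof}

For $k=2$, the exponents in Theorems 1 and 2 are $4/9$ and $20/47$. As $k$ grows, the saving in Theorem 2 approaches $3/2$ times that in Theorem 1. The case $k=1$ is special: it is a nearest-neighbour problem on a sphere, for which a Voronoi diagram in place of our tree gives $\mathcal O^*(2^{n/3})$.

\begin{theorem}
There is an absolute constant $c_0>0$ such that, for all $n$, $k$ and $0<\epsilon\le1/2$, parameters with accuracy at least $A^*-\epsilon$ can be found in quantum time
\[
\epsilon^{-\mathcal O(1)}\,\mathcal O^*\big(2^{\,n/2-c_0n\epsilon/\log_2(1/\epsilon)}\big).
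\]
\end{theorem}

\begin{proof}
Build $\lceil3M\lambda^{-t}\rceil$ independent trees of the kind in Lemma 5. With probability at least $1-e^{-3}$, the suffix $\beta^*$ collects a good prefix in one of them. Each tree has $\epsilon^{-\mathcal O(t)}$ nodes and its weights have $2^{\mathcal O(t)}$ bits. All the trees are thus built in time $\mathcal O^*(\epsilon^{-c_1t})$, for an absolute constant $c_1\ge1$.

Take $t=\lfloor n/(3c_1\log_2(1/\epsilon))\rfloor$, so that this time is $\mathcal O^*(2^{n/3})$. Then maximize the accuracy by D\"urr--H{\o}yer over the triples consisting of a suffix, a tree and a depth. There are $\mathcal O(n2^n\lambda^{-t})$ triples, and each is evaluated in time polynomial in $B$ and $1/\epsilon$. The square root of their number gives the bound.
\end{proof}

Theorem 3 also covers the clipped log-likelihood loss, the mean of $\min\{\ln a_i^{-2},H\}$. Repeat each point $l=\lceil1/\epsilon\rceil$ times, with the conditions $a_i^2>e^{-jH/l}$ for $j=1,\dots,l$. The fraction of failed conditions is within $1/l$ of the loss divided by $H$, and never above it. The loss is therefore minimized to within $2\epsilon H$.

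The speed-ups are more than quadratic relative to brute force, which is the benchmark of \cite{RCT}. We do not claim this relative to the best classical algorithm. Indeed, the tree of Theorem 1 with a classical scan of the suffixes finds the exact optimum in time $\mathcal O^*(2^{2kn/(2k+1)})$.

For small $k$, the exponential cost comes entirely from asking for high precision, as the method of moments \cite{Barvinok} shows. For an integer $p\ge1$, the sum of $P^p$ over all suffixes is a polynomial that is homogeneous of degree $2p$ in each $u_i$. It has $\binom{2p+2}{2}^k$ coefficients, which can be computed backward through the circuit by linear substitutions. Fixing each bit in turn to the value with the larger sum gives $P\ge2^{-n/p}\max P$. For fixed $k$ and $p=\lceil n/\epsilon\rceil$, this is a classical polynomial-time approximation to within a factor $1-\epsilon$.

\section{Conclusions}

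The quadratic speed-up is not the limit for training the classifier of \cite{RCT}. Given QRAM, its likelihood is maximized exactly with an exponent below $n/2$, where the original bound had $n/2+k$. Its accuracy is maximized to any fixed precision with an exponent below $n/2$ for any number of training points. These results are asymptotic, and the polynomial factors in our proofs are too large for practical use.

It remains open whether exact training admits an exponent $(1/2-\delta)n$ with $\delta>0$ independent of $k$. For general gates this would beat Grover search on CNF formulas of unbounded width. To see this, assign one training point to each clause and take $e_i\perp e_0$. Let $G_{ij}(\varphi_j)$ rotate $e_0$ toward $e_i$ by a fixed angle in $(0,\pi/n)$ when $\varphi_j$ satisfies clause $i$, and let it be the identity otherwise. Then $P(\varphi)>0$ exactly when $\varphi$ satisfies the formula.

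\end{document}
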